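\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\me{\mathrm e}
\def\G{\mathcal G}
\def\cR{\mathcal R}
\def\pen{\mathrm{pen}}

\begin{document}

\begin{center}
{\Large\sc Minimax Rates in Sparse Additive Regression\\ with Dependent Random Designs}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Out-of-sample error bounds for high-dimensional additive regression usually require a rate condition, which limits the size of the model so that empirical norms converge. We determine what this condition should be and what happens when it fails. For Sobolev or bounded variation components under $L_q$ sparsity, $0\le q\le1$, we find the minimax rate over designs with bounded marginal densities and a population eigenvalue bound. The rate is exact up to constants for all sample sizes, dimensions, radii and noise levels. It is the sum of the familiar term due to the noise and a second term that persists with noiseless responses. The upper bound follows from an oracle inequality for a stabilized version of the doubly penalized estimator of Tan and Zhang, proved without an empirical compatibility condition. Under hard sparsity, the admissible number of components is essentially the square of theirs, and no estimator can do better. We also give an adaptive estimator.

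\section{Introduction}

Let $(Y_i,X_i)$, $i=1,\ldots,n$, be independent and identically distributed, where $X_i\in[0,1]^p$ has law $Q$ and $Y_i=g^*(X_i)+\varepsilon_i$. In additive regression,
\[
g^*(x)=\textstyle\sum_{j=1}^p g_j^*(x^{(j)}).
\]
We take the components from a Sobolev space $\mathcal W_r^m$ or a bounded variation space $\mathcal V^m$ (for which $r=1$), with smoothness semi-norm $\|\cdot\|_F$. The loss is $\|\hat g-g^*\|_Q^2=\int(\hat g-g^*)^2\,dQ$.

The sparse high-dimensional problem has been studied by Meier et al.\ (2009), Koltchinskii \& Yuan (2010), Raskutti et al.\ (2012), Suzuki \& Sugiyama (2013) and Yuan \& Zhou (2016), among others. Our starting point is Tan \& Zhang (2017, 2019), hereafter TZ; numbered statements refer to the 2017 version. TZ penalize both the $L_2$ norms and the semi-norms of the components. For $s$ components of unit size and $1\le r\le2$, their random-design oracle inequality gives the rate $sw^2$, where $w^2=n^{-2m/(2m+1)}+\log(p)/n$. It requires a population compatibility condition and the rate condition
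\begin{equation}\label{TZ}
s^2\log(np)/n=o(w^{2\tau}),\qquad \tau=1/(2m+1-2/r).
\end{equation}
For $L_2$-Sobolev smoothness, Yao \& Zhang (2020) obtained adaptive bounds under a sample size condition that is nearly optimal. Ferrere et al.\ (2026) treat dependent designs without sparsity, under uniform bounds on the joint density and a growth condition on $p$.

We give the minimax rate with no such condition. The following special case of Theorem~\ref{thm:minimax} shows its form. Here $\|\cdot\|$ is the norm of $L_2[0,1]$.

\begin{pro}\label{pro:summary}
Let $1\le r\le2$, $1\le s\le p$ and $s\log(\me p/s)\le n$, and let the noise level be one. Let $g^*$ range over additive functions with at most $s$ nonzero components and $\sum_j(\|g_j^*\|+\|g_j^*\|_F)\le s$, and let $Q$ range over the designs of Section~\ref{sec:minimax}. The minimax rate is
\begin{equation}\label{summary}
s\Big\{n^{-\frac{2m}{2m+1}}+\frac{\log(\me p/s)}{n}+\Big(\frac{sL}{n}\Big)^{1/\tau}\Big\},
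\end{equation}
where $L=\log(\me p/s)$, except that $L=\log(\me p)$ for $\mathcal V^1$.
\end{pro}

Three features of the results deserve comment.

First, when $\log(\me p/s)\asymp\log p$, the rate $sw^2$ is attainable if and only if $s\log(p)/n=O(w^{2\tau})$. Thus $s^2$ in (\ref{TZ}) is replaced by $s$. For $p=n$ the ranges are as follows.
\begin{center}
\begin{tabular}{c|c|c}
 & sufficient by (\ref{TZ}) & necessary and sufficient\\ \hline
$\mathcal V^1$ & $s\ll n^{1/6}/\sqrt{\log n}$ & $s\lesssim n^{1/3}/\log n$\\
$\mathcal W_2^m$ & $s\ll n^{m/(2m+1)}/\sqrt{\log n}$ & $s\lesssim n^{2m/(2m+1)}/\log n$
\end{tabular}
\end{center}

Second, the last term of (\ref{summary}) appears to be new. It is present even if the responses are noiseless, the marginals are uniform and $Q$ is known. Some rate condition is therefore needed for any estimator to attain $sw^2$.

Third, the upper bounds lose no logarithmic factor. This comes from replacing uniform convergence of empirical norms by a leave-one-out argument.

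The method combines several known ideas. Leave-one-out stability of strongly convex penalties goes back to Bousquet \& Elisseeff (2002); see Srebro et al.\ (2010) for smooth losses. The use of $\ell_\rho$ norms with $\rho$ near one is due to Nemirovski \& Yudin (1983). Recentering on fresh batches of data is used in sparse stochastic optimization by Agarwal et al.\ (2012), Juditsky et al.\ (2020) and Ilandarideva et al.\ (2022). Combining $\ell_1$ and $\ell_2$ norms to reach $\log(p/s)$ is in the spirit of Bellec et al.\ (2018).

Section~\ref{sec:classes} describes the functional classes. Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} discusses their limits. Proofs and technical tools are in the Supplementary Material.

\section{Functional classes and approximation}\label{sec:classes}

Fix an integer $m\ge1$ and $1\le r\le\infty$. Let $\G_0$ consist of the functions on $[0,1]$ with integral zero that lie in $\mathcal W_r^m$ if $r>1$, or in $\mathcal V^m\supset\mathcal W_1^m$ if $r=1$. The semi-norm $\|f\|_F$ is $\|f^{(m)}\|_{L_r}$ or $\mathrm{TV}(f^{(m-1)})$, respectively. Let $\G$ be the space of sums $g=\sum_jg_j(x^{(j)})$ with $g_j\in\G_0$, and write
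\[
|g|_S=\sum_{j\in S}\|g_j\|,\quad |g|_1=\sum_{j=1}^p\|g_j\|,\quad |g|_2^2=\sum_{j=1}^p\|g_j\|^2,\quad |g|_F=\sum_{j=1}^p\|g_j\|_F .
\]
The empirical norm and inner product are $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$. Put $\bar r=\min(r,2)$ and $\bar\tau=1/(2m+1-2/\bar r)=\max\{\tau,1/(2m)\}$. Both $\tau$ and $\bar\tau$ are less than one, except for $\mathcal V^1$, where they equal one.

The cells of level $a\ge0$ are the $2^a$ dyadic intervals of length $2^{-a}$. Let $\Pi_a$ be the $L_2$ projection onto functions that are polynomials of degree less than $m$ on each cell. Put $f_{[0]}=\Pi_0f$ and $f_{[a]}=\Pi_af-\Pi_{a-1}f$.

A polynomial $u$ of degree less than $m$ on a cell $I$ satisfies $\|u\|_{\infty,I}\le m2^{a/2}\|u\|_{L_2(I)}$. Hence $\Pi_a$ is bounded in the supremum norm on each cell, and Taylor's formula with H\"older's inequality gives
\begin{equation}\label{whitney}
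\|f-\Pi_af\|_\infty\le C2^{-a(m-1/r)}\|f\|_F,\qquad
\Big(\sum_I\|f-\Pi_af\|_{\infty,I}^{\bar r}\Big)^{1/\bar r}\le C2^{-a(m-1/\bar r)}\|f\|_F .
\end{equation}
It follows that, for $0<v\le1$,
\begin{equation}\label{interp}
\|f-\Pi_af\|\le C2^{-a/(2\bar\tau)}\|f\|_F,\qquad \|f\|_\infty\le Cv^{-\tau}(\|f\|+v\|f\|_F),
\end{equation}
where the second bound uses $2^a\asymp v^{-2\tau}$. Throughout, $c$ and $C$ are positive constants that may change from line to line. They never depend on the sample size, the dimension, the noise level or the radii.

\section{Main results}\label{sec:main}

\subsection{Oracle inequality}

The tuning parameters are $\lambda>0$, $0<w\le1$, and real numbers $s,k$ with $1\le k\le\min(s,p)$. Define $L_k=\log(\me p/k)$ and
\[
J_w(g)=|g|_1+w|g|_F,\qquad \|g\|_{w,k}=J_w(g)+\sqrt k\,|g|_2,\qquad
D=\begin{cases}L_kw^{-2\tau}+w^{-1/m},&\tau<1,\\ w^{-2}\log(\me ps),&\tau=1.\end{cases}
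\]
The penalty $\lambda J_w$ is that of TZ, with $\|\cdot\|$ in place of the empirical norm.

\begin{ass}[Noise and marginals]\label{ass:noise}
$E(\varepsilon_i\mid X_i)=0$ and $E\{\exp(\varepsilon_i^2/\sigma^2)\mid X_i\}\le2$. Each coordinate of $X_i$ has a density bounded by $\varrho$.
\end{ass}

\begin{ass}[Population compatibility]\label{ass:compat}
For some $S\subset\{1,\ldots,p\}$, $0<\kappa\le1$ and $\xi>1$, every $f\in\G$ satisfies
\begin{itemize}
\item[(a)] $\kappa|f|_S\le\sqrt s\,\|f\|_Q$ whenever $w|f|_F+|f|_{S^c}\le\xi|f|_S$;
\item[(b)] $\kappa\sqrt k\,|f|_2\le\sqrt s\,\|f\|_Q+J_w(f)$.
\end{itemize}
\end{ass}

\begin{rem}
With $s=|S|$, part (a) is Assumption 5 of TZ, with the components measured in $\|\cdot\|$. For uniform marginals the two are identical. Part (a) holds trivially if $S=\emptyset$. Part (b) holds trivially if $k=1$; it is used only to reduce $\log p$ to $\log(\me p/k)$.
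\end{rem}

Let $\mathcal H=\G$ if $\tau<1$. If $\tau=1$, let $\mathcal H$ consist of the members of $\G$ whose components are constant on the cells of level $K=\lceil\log_2(s/w^2)\rceil$. Lemma~\ref{lem:psi} constructs an explicit convex function $\Psi\ge0$ on $\mathcal H$ such that
\begin{equation}\label{psi}
\Psi(f+h)+\Psi(f-h)-2\Psi(f)\ge4\|h\|_\infty^2,\qquad \Psi(f)\le CD\|f\|_{w,k}^2 .
\end{equation}
Given a center $g_0\in\mathcal H$ and $B\ge1$, one \emph{step} of the method solves the convex program
\begin{equation}\label{step}
\min\Big\{\tfrac12\|Y-g\|_n^2+\lambda J_w(g)+\frac{\Psi(g-g_0)}n:\ g\in\mathcal H,\ \|g-g_0\|_{w,k}\le2Bs\lambda\Big\}.
\end{equation}

The steps are combined as follows. Fix $A\ge1$. Let $G=8^{2m}$, $T_1=\lceil\log_G(1/w)\rceil$ and $T=T_1+\lfloor\log_Gk\rfloor$. With $t'=\min(t,T_1)$ and $t''=t-t'$, set
\[
w_t=\min(1,G^tw),\quad (s_t,k_t)=G^{-t''}(s,k),\quad \lambda_t=G^{At'+t''}\lambda,\quad B_t=2^tB,\quad n_t=\lfloor2^{-t-1}n\rfloor .
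\]
For $t=T,T-1,\ldots,0$, solve (\ref{step}) with these parameters on a fresh batch of $n_t$ observations. The first center is zero, and each later center is the preceding solution. The estimator $\hat g$ is the last solution.

\begin{thm}\label{thm:oracle}
Let $0<\epsilon<1$. There are constants $B,C_1,C_2$, depending only on $(m,r,\varrho,\kappa,\xi,A,\epsilon)$, with the following property. Suppose that Assumptions~\ref{ass:noise} and \ref{ass:compat} hold and
\begin{equation}\label{cond}
\lambda\ge C_1\sigma\sqrt{(w^{-1/m}+L_k)/n},\qquad C_1sD\le n .
\end{equation}
Let $g^*$ be any function, not necessarily additive, and suppose that $\bar g\in\G$ satisfies
\begin{equation}\label{target}
\|\bar g-g^*\|_Q^2+\lambda w|\bar g|_F+\lambda|\bar g|_{S^c}\le s\lambda^2,\qquad |\bar g|_1\le s\lambda w^{-A}.
\end{equation}
Then, with probability at least $1-\epsilon$,
\[
\|\hat g-g^*\|_Q^2+\lambda\|\hat g-\bar g\|_{w,k}\le C_2s\lambda^2 .
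\]
\end{thm}

The second part of (\ref{cond}) takes the place of Assumption 6 of TZ on the convergence of empirical norms. The second part of (\ref{target}) restricts only the polynomial parts of the components. For $m=1$ it follows from the first part, because then $\|f\|\le\|f\|_F$ on $\G_0$.

\begin{rem}[Comparison under $L_q$ sparsity]
Let $\sigma=1$, $r\le2$, $\tau<1$ and $M\ge1$. Suppose that $|g^*|_1+|g^*|_F\le M$ and $\sum_j\|g_j^*\|^q\le M$. Take $\lambda=C[n^{-1/\{2+(1-q)/m\}}+(L_1/n)^{1/2}]$, assumed to be at most one, and
\[
k=1,\qquad w=\lambda^{1-q},\qquad s=2M\lambda^{-q},\qquad S=\{j:\|g_j^*\|>\lambda\}.
\]
Under Assumption~\ref{ass:compat}(a), Theorem~\ref{thm:oracle} gives the rate $M\lambda^{2-q}$ of TZ whenever $M\lambda^{-q}w^{-2\tau}L_1/n\le c$. Their Proposition 1 requires $Mw^{-\tau}\{\log(np)/n\}^{(1-q)/2}$ to be bounded. Our quantity is at most $C\lambda^{1-(1-q)\tau}$ times theirs.
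\end{rem}

\begin{rem}[Slow rate]
Suppose that $|g^*|_1+|g^*|_F\le M$. Take $S=\emptyset$, $k=w=1$, $\lambda=C(\sigma\sqrt{L_1/n}+ML_1/n)$ and $s=M/\lambda$, and use the zero estimator if $s<1$. Without any compatibility condition, the error is of order $M\sigma\sqrt{L_1/n}+M^2L_1/n$. For $\mathcal V^1$, replace $L_1$ by $\log(\me np)$ in the second terms only. For $\sigma=1$, the bound in Proposition 3 of TZ is $M^2\sqrt{\log(p)/n}$, with $\log(np)$ in the case of $\mathcal V^1$.
\end{rem}

\subsection{Minimax rates}\label{sec:minimax}

Fix $\varrho\ge1$ and $0<\kappa\le2^{-1/2}$. Let $\mathcal Q$ be the set of designs whose marginal densities are bounded by $\varrho$ and for which $\kappa|f|_2\le\|f\|_Q$ for all additive $f$ with bounded components of integral zero. For $0\le q\le1$ and $M_F,M_q>0$, with $M_0\ge1$, let
\[
\mathcal P=\Big\{g\in\G:\ |g|_1+|g|_F\le M_F,\ \ \textstyle\sum_j\|g_j\|^q\le M_q\Big\}.
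\]
For $q=0$ the sum counts the nonzero components. Put $U_s=M_q^{2/q}s^{1-2/q}$ if $q>0$. If $q=0$, put $U_s=\infty$ for $s\le M_0$ and $U_s=0$ otherwise. With maxima over integers $s$, define $\cR=\cR_1+\cR_2$, where
\begin{align*}
\cR_1&=\max_{1\le s\le p}\ \sup_{d\ge1}\ \min\Big\{U_s,\ \frac{M_F^2}{sd^{2m}},\ \frac{\sigma^2s(d+L_s)}n\Big\},\\
\cR_2&=\max_{1\le s\le p}\ \min\Big\{U_s,\ \frac{M_F^2}s,\ \frac{M_F^2}s\Big[\Big(\frac{sL_s}n\Big)^{1/\tau}+\Big(\frac sn\Big)^{2m}\Big]\Big\}.
\end{align*}

\begin{thm}\label{thm:minimax}
The following hold for all $n,p\ge1$, $\sigma>0$, $q$, $M_F$ and $M_q$.

(i) For each $0<\epsilon<1$ there is an estimator such that $P(\|\hat g-g^*\|_Q^2\le C\cR)\ge1-\epsilon$ for all $Q\in\mathcal Q$, $g^*\in\mathcal P$ and noise satisfying Assumption~\ref{ass:noise}. Here $C=C(m,r,\varrho,\kappa,\epsilon)$.

(ii) Let the noise be $N(0,\sigma^2/4)$ and independent of the covariates. There is a $Q\in\mathcal Q$ with uniform marginals such that
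\[
\inf_{\hat g}\sup_{g^*\in\mathcal P}P\big(\|\hat g-g^*\|_Q^2\ge c\cR\big)\ge1/8,\qquad c=c(m,r).
\]
With $\cR_2$ in place of $\cR$, this holds for every noise law, including zero noise.
\end{thm}

The lower bound $\cR_1$ is obtained by a standard argument with independent covariates, as in Raskutti et al.\ (2012). The lower bound $\cR_2$ uses a design in which the components reveal themselves only on a rare event, although the population eigenvalue bound holds. The lower bounds use infinitely differentiable functions, so the theorem also covers $\mathcal W_1^m$.

\subsection{Adaptation}

Let $\ell_n=\log\log(8n)$, and define $\cR_2^\circ$ as $\cR_2$ with $L_s+\ell_n$ in place of $L_s$.

\begin{thm}\label{thm:adapt}
Fix a finite list of pairs $(m,r)$, a constant $A'>0$ and $0<\epsilon<1$, and let $n\ge2$. There is an estimator, depending only on these and $(\sigma,\varrho,\kappa)$, such that under Assumption~\ref{ass:noise}
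\[
P\big\{\|\hat g-g^*\|_Q^2\le C(\cR_1+\cR_2^\circ)\big\}\ge1-\epsilon
\]
for every pair in the list, all $q$, $M_q$ and $M_F\le\sigma n^{A'}$, and all $Q\in\mathcal Q$ and $g^*\in\mathcal P$.
\end{thm}

This is the exact minimax rate whenever $\cR_2^\circ\lesssim\cR$. In particular it is exact for all these parameter sets if $p\ge n\log(8n)$, since then $L_s\ge\ell_n$ for $s\le n$, and the terms with $s>n$ are the same in $\cR_2$ and $\cR_2^\circ$.

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:minimax} identifies the cost of dependent covariates under a population eigenvalue bound. Several questions remain.

First, our estimator modifies that of TZ. We do not know whether their one-step estimator attains $\cR$.

Second, their general theorems allow non-identically distributed observations, multivariate components and unrestricted polynomial parts, and in several cases unbounded marginal densities. Ours do not. In particular, for $m\ge2$ the set $\mathcal P$ bounds a norm and not only the semi-norm.

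Third, when $p$ is small and the design term dominates, Theorem~\ref{thm:adapt} can lose a power of $\log\log n$. We have not shown that this loss is necessary.

Finally, our bounds hold in probability, and we have not optimized their dependence on $\epsilon$.

\vspace{.2in}
\centerline{\bf\large References}
\begin{description}\small
\item Agarwal, A., Negahban, S., and Wainwright, M.J. (2012) Stochastic optimization and sparse statistical recovery: An optimal algorithm for high dimensions, arXiv:1207.4421.
\item Ball, K., Carlen, E.A., and Lieb, E.H. (1994) Sharp uniform convexity and smoothness inequalities for trace norms, {\em Inventiones Mathematicae}, 115, 463--482.
\item Bellec, P.C., Lecu\'e, G., and Tsybakov, A.B. (2018) Slope meets Lasso: Improved oracle bounds and optimality, {\em Annals of Statistics}, 46, 3603--3642.
\item Boucheron, S., Lugosi, G., and Massart, P. (2013) {\em Concentration Inequalities}, Oxford University Press.
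\item Bousquet, O. and Elisseeff, A. (2002) Stability and generalization, {\em Journal of Machine Learning Research}, 2, 499--526.
\item Ferrere, B., Gamboa, F., and Loubes, J.-M. (2026) Minimax additive regression under unknown dependent designs, arXiv:2609.39212.
\item Ilandarideva, S., Bekri, Y., Juditsky, A., and Perchet, V. (2022) Stochastic mirror descent for large-scale sparse recovery, arXiv:2210.12882.
\item Juditsky, A., Kulunchakov, A., and Tsyntseus, H. (2020) Sparse recovery by reduced variance stochastic approximation, arXiv:2006.06365.
\item Koltchinskii, V. and Yuan, M. (2010) Sparsity in multiple kernel learning, {\em Annals of Statistics}, 38, 3660--3695.
\item Massart, P. (2007) {\em Concentration Inequalities and Model Selection}, Springer.
\item Meier, L., van de Geer, S., and B\"uhlmann, P. (2009) High-dimensional additive modeling, {\em Annals of Statistics}, 37, 3779--3821.
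\item Nemirovski, A.S. and Yudin, D.B. (1983) {\em Problem Complexity and Method Efficiency in Optimization}, Wiley.
\item Raskutti, G., Wainwright, M.J., and Yu, B. (2012) Minimax-optimal rates for sparse additive models over kernel classes via convex programming, {\em Journal of Machine Learning Research}, 13, 389--427.
\item Srebro, N., Sridharan, K., and Tewari, A. (2010) Smoothness, low noise and fast rates, {\em Advances in Neural Information Processing Systems}, 23.
\item Suzuki, T. and Sugiyama, M. (2013) Fast learning rate of multiple kernel learning: Trade-off between sparsity and smoothness, {\em Annals of Statistics}, 41, 1381--1405.
\item Tan, Z. and Zhang, C.-H. (2017) Penalized estimation in additive regression with high-dimensional data, arXiv:1704.07229.
\item Tan, Z. and Zhang, C.-H. (2019) Doubly penalized estimation in additive regression with high-dimensional data, {\em Annals of Statistics}, 47, 2567--2600.
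\item Vershynin, R. (2018) {\em High-Dimensional Probability}, Cambridge University Press.
\item Yao, Y. and Zhang, C.-H. (2020) Adaptive estimation in high-dimensional additive models with multi-resolution group Lasso, arXiv:2011.06765.
\item Yuan, M. and Zhou, D.-X. (2016) Minimax optimal rates of estimation in high dimensional additive models, {\em Annals of Statistics}, 44, 2564--2593.
\end{description}

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\sc Supplementary Material}\end{center}

\section{Proofs}

The results (T1)--(T5) quoted below are stated in Section~\ref{sec:tools}.

\subsection{Proof of Theorem~\ref{thm:oracle}}

The proof uses five lemmas. The first gives the basic inequality of penalized least squares in the population norm.

\begin{lem}\label{lem:loo}
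Let $\mathcal K\subset\G$ be convex and compact in $\|\cdot\|_\infty$. Let $\pen\ge0$ be finite, convex and lower semicontinuous on $\mathcal K$, with
\[
\pen(f)+\pen(g)-2\,\pen\{(f+g)/2\}\ge\|f-g\|_\infty^2/n .
\]
Let $\hat g$ minimize $F(g)=\frac12\|Y-g\|_n^2+\pen(g)$ over $\mathcal K$. Then, for every fixed $\tilde g\in\mathcal K$,
\[
\tfrac1{20}E\|\hat g-g^*\|_Q^2+E\,\pen(\hat g)\le\tfrac12\|\tilde g-g^*\|_Q^2+\tfrac85E\langle\varepsilon,\hat g-\tilde g\rangle_n+\pen(\tilde g).
\]
\end{lem}

\begin{proof}
The minimizer exists and is unique, and
\[
F(g)-F(\hat g)\ge F(g)+F(\hat g)-2F\{(g+\hat g)/2\}\ge\|g-\hat g\|_\infty^2/n .
\]
The same holds for the criterion with the $i$th summand deleted, whose minimizer we call $\hat g^{-i}$. Put
\[
u=(\hat g^{-i}-g^*)(X_i),\qquad v=(\hat g-g^*)(X_i),\qquad \delta=\|\hat g-\hat g^{-i}\|_\infty\ge|v-u| .
\]
Evaluate each of the two inequalities at the other minimizer and add them. This gives
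\[
2\delta^2\le\tfrac12\{(\varepsilon_i-u)^2-(\varepsilon_i-v)^2\}=(v-u)(\varepsilon_i-v)+\tfrac12(v-u)^2 .
\]
Thus $\delta^2\le(v-u)\varepsilon_i+\delta|v|$, and so $\delta^2\le2(v-u)\varepsilon_i+v^2$.

Since $\hat g^{-i}$ is independent of $(X_i,\varepsilon_i)$, we have $Eu\varepsilon_i=0$ and $Eu^2=E\|\hat g^{-i}-g^*\|_Q^2$. Therefore
\[
E\|\hat g-g^*\|_Q^2\le2Eu^2+2E\delta^2\le4Ev^2+6E\delta^2\le10Ev^2+12Ev\varepsilon_i .
\]
Averaging over $i$ yields
\[
\tfrac1{20}E\|\hat g-g^*\|_Q^2\le\tfrac12E\|\hat g-g^*\|_n^2+\tfrac35E\langle\varepsilon,\hat g-\tilde g\rangle_n .
\]
Combine this with the expectation of $F(\hat g)\le F(\tilde g)$.
\end{proof}

The norm $\|f\|_{w,k}$ controls the semi-norms of the components only in $\ell_1$. We therefore sort the components by size.

\begin{lem}\label{lem:types}
Let $\|f\|_{w,k}\le1$. The indices $j$ can be partitioned into sets $\mathcal T_\nu$, $0\le\nu\le\lceil\log_2k\rceil$, with the following property. Put $v_\nu=2^{-\nu/2}w$ and $y_j=\|f_j\|+v_\nu\|f_j\|_F$ for $j\in\mathcal T_\nu$. For every $\ell\ge2$, with $\rho=\ell/(\ell-1)$,
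\[
\|(y_j)_{j\in\mathcal T_\nu}\|_\rho\le3\cdot2^{-\nu/2}(2^\nu/k)^{1/\ell}.
\]
\end{lem}

\begin{proof}
Let $x_j=\|f_j\|+w\|f_j\|_F$, so that $\sum_jx_j\le1$ and $|f|_2\le k^{-1/2}$. Take $\mathcal T_0=\{j:x_j\le1/k\}$ and, for $\nu\ge1$, $\mathcal T_\nu=\{j:2^{\nu-1}<kx_j\le2^\nu\}$.

On $\mathcal T_\nu$ we have $y_j\le\|f_j\|+2^{-\nu/2}x_j$ and $\sum x_j^2\le2^\nu/k$. Hence $\|y\|_2\le2k^{-1/2}$ there. Also $\|y\|_1\le3\cdot2^{-\nu/2}$. For $\nu=0$ this holds because $y=x$, and for $\nu\ge1$ it follows from $|\mathcal T_\nu|\le2k2^{-\nu}$ and the Cauchy--Schwarz inequality. Now use $\|y\|_\rho\le\|y\|_1^{1-2/\ell}\|y\|_2^{2/\ell}$.
\end{proof}

Next we construct $\Psi$. With a number $\ell\ge2$, $\rho=\ell/(\ell-1)$ and a norm $N$ on the components, it has the form
\[
\Psi(f)=4\ell\,p^{2/\ell}\Big\{\sum_jN(f_j)^\rho\Big\}^{2/\rho}.
\]
If $\tau<1$, take $\ell=L_k+4/(1-\bar\tau)$, $a_0=2\bar\tau\log_2(1/w)$ and
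\[
N(f)^2=\|f\|_\infty^2+H(f)^2/\ell,\qquad H(f)^2=4m^2\sum_{a\ge0}(1+|a-a_0|)^2\,2^a\|f_{[a]}\|^2 .
\]
If $\tau=1$, let $\partial f$ be the vector of jumps of the step function $f$. Take $\ell=2+\log(ps)$, $a_0=\lceil\log_2w^{-2}\rceil$ and
\[
N(f)^2=2^{a_0+1}\|f\|^2+2\me^2\|\partial f\|_\rho^2 .
\]

\begin{lem}\label{lem:psi}
The function $\Psi$ satisfies (\ref{psi}) on $\mathcal H$.
\end{lem}

\begin{proof}
We first check that $\|f\|_\infty\le N(f)$ and that, for $0\le\theta\le1$,
\begin{equation}\label{inner}
N\{\theta f+(1-\theta)g\}^2\le\theta N(f)^2+(1-\theta)N(g)^2-\theta(1-\theta)\|f-g\|_\infty^2/\ell .
\end{equation}
If $\tau<1$, then $H$ is a Hilbert norm and $\|f\|_\infty\le m\sum_a2^{a/2}\|f_{[a]}\|\le H(f)$, which gives both claims. If $\tau=1$, a cell of level $a_0$ contains at most $2s$ jumps, and $(2s)^{1/\ell}\le\me$. Bounding $f$ by its cell average plus these jumps gives $\|f\|_\infty\le2^{a_0/2}\|f\|+\me\|\partial f\|_\rho\le N(f)$. Then (\ref{inner}) follows from (T4) and $\rho-1\ge1/\ell$.

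\emph{Strong convexity.} For a single component, write $f\pm h=\alpha_\pm x_\pm$ with $\alpha_\pm\ge0$ and $N(x_\pm)=1$. Put $\alpha=(\alpha_++\alpha_-)/2$, $\beta=(\alpha_+-\alpha_-)/2$ and $\theta=\alpha_+/(2\alpha)$; the case $\alpha=0$ is trivial. With $x=\theta x_++(1-\theta)x_-$,
\[
f=\alpha x,\qquad h=2\alpha\theta(1-\theta)(x_+-x_-)+\beta x,\qquad \|x\|_\infty\le1 .
\]
Thus $\|h\|_\infty^2\le2\{\alpha^2\theta(1-\theta)\|x_+-x_-\|_\infty^2+\beta^2\}$. By (T4) and (\ref{inner}),
\[
\Big(\frac{\alpha_+^\rho+\alpha_-^\rho}2\Big)^{2/\rho}\ge\alpha^2+\frac{\beta^2}\ell\ge N(f)^2+\frac{\|h\|_\infty^2}{2\ell}.
\]
For additive $f$ and $h$, convexity of $z\mapsto z^{2/\rho}$ and the reverse Minkowski inequality in $\ell_{\rho/2}$ now give
\begin{align*}
\frac{\Psi(f+h)+\Psi(f-h)}2&\ge4\ell p^{2/\ell}\Big[\sum_j\Big\{N(f_j)^2+\frac{\|h_j\|_\infty^2}{2\ell}\Big\}^{\rho/2}\Big]^{2/\rho}\\
&\ge\Psi(f)+2p^{2/\ell}\Big(\sum_j\|h_j\|_\infty^\rho\Big)^{2/\rho}.
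\end{align*}
The last term is at least $2\|h\|_\infty^2$ by H\"older's inequality.

\emph{Size.} If $\tau=1$, then $N(f_j)\le C(\|f_j\|+w\|f_j\|_F)/w$ and $p^{1/\ell}\le\me$, which suffices.

Let $\tau<1$ and $\|f\|_{w,k}\le1$, and apply Lemma~\ref{lem:types}. For $j\in\mathcal T_\nu$, (\ref{interp}) gives $\|f_j\|_\infty\le Cv_\nu^{-\tau}y_j$ and $\|f_{j[a]}\|\le Cy_j\min\{1,2^{-a/(2\bar\tau)}/v_\nu\}$. Since $\bar\tau<1$, the series defining $H(f_j)^2$ decays geometrically on both sides of $2^a=v_\nu^{-2\bar\tau}$. Hence $H(f_j)\le C(1+\nu)v_\nu^{-\bar\tau}y_j$, and
\[
\sqrt\ell\,N(f_j)\le C\sqrt D\,(1+\nu)2^{\nu\bar\tau/2}y_j .
\]
Using $(p/k)^{1/\ell}\le\me$ and $1/\ell\le(1-\bar\tau)/4$, we get
\[
\Psi(f)^{1/2}\le C\sqrt D\sum_{\nu\ge0}(1+\nu)2^{-\nu(1-\bar\tau)/4}\le C\sqrt D .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:noise}
Under Assumption~\ref{ass:noise}, if $sD\le n$, then
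\[
E\sup\{\langle\varepsilon,f\rangle_n:f\in\mathcal H,\ \|f\|_{w,k}\le1\}\le C\sigma\sqrt{(w^{-1/m}+L_k)/n}.
\]
\end{lem}

\begin{proof}
We start with one coordinate, whose observed values are $x_1,\ldots,x_n$. Let $0<v\le1$, $\ell\ge2$ and $d=v^{-1/m}$ satisfy
\begin{equation}\label{single-cond}
\ell v^{-2\tau}+d\le Cn .
\end{equation}
Let $\mathcal F$ be the set of components $f$ allowed in $\mathcal H$ with $\|f\|+v\|f\|_F\le1$. We claim that $Z=\sup_{\mathcal F}n^{-1}\sum_i\varepsilon_if(x_i)$ satisfies
\begin{equation}\label{single}
(EZ^\ell)^{1/\ell}\le C\sigma\sqrt{(d+\ell)/n}.
\end{equation}

With independent standard normal $z_i$, put
\[
W=E_z\sup_{\mathcal F}\sum_iz_if(x_i),\qquad V=\sup_{\mathcal F}\sum_if(x_i)^2 .
\]
Functions in $\mathcal F$ are bounded by $b=Cv^{-\tau}$. Deleting one observation lowers $W$ by an amount in $[0,b]$ and $V$ by an amount in $[0,b^2]$. These amounts sum over $i$ to at most $W$ and $V$, respectively, as is seen by evaluating each reduced supremum at a maximizer of the full one. So (T1), applied conditionally on the design, and (T2) give
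\[
n(EZ^\ell)^{1/\ell}\le C\sigma(EW+\sqrt{\ell\,EV}+b\ell).
\]
By (\ref{single-cond}), $b\ell\le C\sqrt{n\ell}$.

To bound $EV$, take $2^a\asymp v^{-2\bar\tau}$. By (\ref{whitney}), $\sum_I\|f\|_{\infty,I}^2\le C2^a$ on $\mathcal F$. The number $N_I$ of observations in a cell satisfies $E\me^{N_I}\le\exp(2\varrho n2^{-a})$. Hence
\[
EV\le C2^aE\max_IN_I\le C\{n+v^{-2\bar\tau}\log(\me/v)\}.
\]
By (\ref{single-cond}), $\ell v^{-2\bar\tau}\log(\me/v)\le Cnv^{2\tau-2\bar\tau}\log(\me/v)$. This is at most $Cnd$, because $v^{2\tau-2\bar\tau}$ equals $1$ if $r\le2$ and $v^{2\tau}d$ if $r>2$. Thus $\ell\,EV\le Cn(\ell+d)$.

To bound $EW$, use at each level $a$ the orthonormal basis of rescaled Legendre polynomials on the cells. Let $\zeta_a$ be the vector of the sums $n^{-1/2}\sum_iz_i\phi(x_i)$ over the basis functions $\phi$, and let $\beta_a$ be the coefficient vector of $f_{[a]}$. With $a_1=\lceil\log_2d\rceil$, the part $\Pi_{a_1}f$ contributes at most $E\|\zeta_{a_1}\|_2\le C\sqrt d$ to $EW/\sqrt n$.

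For $a>a_1$, put $\gamma=1/\bar r-1/2$. Fix $\theta\in(\bar\tau,1)$ if $\tau<1$, and $\theta=2/3$ if $\tau=1$. Define $u\in[2,\infty)$ by $1/u=1/2-\theta\gamma$, with conjugate exponent $u'$. By (\ref{whitney}) and (T3),
\[
\|\beta_a\|_{u'}\le\|\beta_a\|_2^{1-\theta}\|\beta_a\|_{\bar r}^\theta\le C(2^{-a(m-\gamma)}/v)^\theta,\qquad
E\|\zeta_a\|_u\le C2^{a/u}(1+2^a/n)^{\theta\gamma}.
\]
Level $a$ therefore contributes at most
\[
C\sqrt d\,(2^a/d)^{1/2-\theta m}(1+2^a/n)^{\theta\gamma}.
\]
If $\tau<1$, then $1+2^a/n\le C2^a/d$ and $\theta(m-\gamma)=\theta/(2\bar\tau)>1/2$. If $\tau=1$, only levels with $2^a\le2^K\le2n$ occur, and $\theta m>1/2$. In both cases the contributions sum to at most $C\sqrt d$. This proves (\ref{single}).

Now let $Z_{j\nu}$ be the variable $Z$ for coordinate $j$ and $v=v_\nu$, and take $\ell_\nu=L_k+\nu+1$. Since $2^\nu\le2k\le2\min(s,p)$, the assumption $sD\le n$ implies (\ref{single-cond}) for $(v_\nu,\ell_\nu)$. By Lemma~\ref{lem:types} and H\"older's inequality, the supremum in the statement is at most
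\[
\sum_\nu3\cdot2^{-\nu/2}(2^\nu/k)^{1/\ell_\nu}\Big(\sum_{j=1}^pZ_{j\nu}^{\ell_\nu}\Big)^{1/\ell_\nu}.
\]
As $(2^\nu p/k)^{1/\ell_\nu}\le\me$, (\ref{single}) bounds its expectation by
\[
C\sigma n^{-1/2}\sum_\nu2^{-\nu/2}\big(2^{\nu/(2m)}w^{-1/m}+L_k+\nu+1\big)^{1/2}.
\]
The series converges geometrically, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:step}
There are constants $C_0,C_*$, depending only on $(m,r,\varrho,\kappa,\xi)$, with the following property. Suppose that Assumptions~\ref{ass:noise} and \ref{ass:compat} hold, $B\ge C_0$, and
\begin{gather}
\lambda\ge B\sigma\sqrt{(w^{-1/m}+L_k)/n},\qquad B^2sD\le n,\label{s1}\\
\|\bar g-g^*\|_Q^2\le s\lambda^2,\qquad w|\bar g|_F+|\bar g|_{S^c}\le2s\lambda .\label{s2}
\end{gather}
If the fixed center satisfies $\|g_0-\bar g\|_{w,k}\le Bs\lambda$, then the solution $\hat g$ of (\ref{step}) satisfies
\[
E\{\|\hat g-g^*\|_Q^2+\lambda\|\hat g-\bar g\|_{w,k}\}\le C_*s\lambda^2 .
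\]
\end{lem}

\begin{proof}
Let $\tilde g=\bar g$ if $\tau<1$. If $\tau=1$, let $\tilde g_j=\Pi_K\bar g_j$. This projection increases neither $\|\cdot\|$ nor the total variation, and (\ref{interp}) gives $|\tilde g-\bar g|_1\le C\sqrt s\lambda$. Note that $\|f\|_Q\le\sqrt\varrho\,|f|_1$. In both cases, then,
\[
\|\tilde g-g^*\|_Q^2\le Cs\lambda^2,\qquad \|\tilde g-\bar g\|_{w,k}\le C_0s\lambda,\qquad w|\tilde g|_F+|\tilde g|_{S^c}\le2s\lambda,
\]
for a suitable $C_0\ge1$. In particular $\tilde g$ is feasible.

The feasible set is compact, by the Arzel\`a--Ascoli theorem if $\tau<1$ and by finite dimension otherwise. The penalty is lower semicontinuous under uniform convergence. By (\ref{psi}), Lemma~\ref{lem:loo} applies.

Let $h=\hat g-\tilde g$, so that $\|h\|_{w,k}\le4Bs\lambda$. By Lemma~\ref{lem:noise}, (\ref{psi}) and (\ref{s1}),
\[
E\langle\varepsilon,h\rangle_n\le Cs\lambda^2,\qquad \Psi(\tilde g-g_0)/n\le Cs\lambda^2,
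\]
with $C$ independent of $B$. The triangle inequality gives
\[
J_w(\tilde g)-J_w(\hat g)\le-J_w(h)+4s\lambda+2|h|_S .
\]
Whether or not $h$ lies in the cone of Assumption~\ref{ass:compat}(a), we have $|h|_S\le J_w(h)/(1+\xi)+\sqrt s\|h\|_Q/\kappa$. Lemma~\ref{lem:loo} and $\Psi\ge0$ now yield
\[
\frac1{20}E\|\hat g-g^*\|_Q^2+\frac{\xi-1}{\xi+1}\lambda EJ_w(h)\le Cs\lambda^2+\frac{2\sqrt s\lambda}\kappa E\|h\|_Q .
\]
Since $\|h\|_Q\le\|\hat g-g^*\|_Q+C\sqrt s\lambda$, the last term is at most $\frac1{40}E\|\hat g-g^*\|_Q^2+Cs\lambda^2$. Thus $E\|\hat g-g^*\|_Q^2+\lambda EJ_w(h)\le Cs\lambda^2$. Assumption~\ref{ass:compat}(b) then gives $\lambda\sqrt k\,E|h|_2\le Cs\lambda^2$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:oracle}.}
We check the hypotheses of Lemma~\ref{lem:step} at step $t$, using the set $S$ if $t\le T_1$ and the empty set if $t>T_1$.

Assumption~\ref{ass:compat}(a) persists because $w_t\ge w$ shrinks the cone. Part (b) persists on multiplying it by $G^{-t''/2}\le1$.

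We have $s_t\lambda_t^2\ge s\lambda^2$. For $t\le T_1$, (\ref{target}) gives $w_t|\bar g|_F+|\bar g|_{S^c}\le s\lambda_t$. For $t\ge T_1$, we have $s_t\lambda_t=s\lambda G^{AT_1}\ge s\lambda w^{-A}$, so that
\begin{equation}\label{start}
w_t|\bar g|_F+|\bar g|_1\le2s_t\lambda_t .
\end{equation}
Thus (\ref{s2}) holds.

Next, $w_t\ge G^{t'-1}w$, $L_{k_t}\le L_k(1+t''\log G)$, $\lambda_t\ge G^t\lambda$ and $\min(G^{2\tau},G^{1/m})\ge8$. Writing $D_t$ for the value of $D$ at step $t$, we obtain $1\le s_tD_t\le C8^{-t}sD$. If $C_1$ is large in terms of $B$, then (\ref{cond}) implies $n_t\ge2^{-t-2}n$ and both parts of (\ref{s1}) at step $t$.

It remains to control the centers. The spaces $\mathcal H$ grow as $t$ decreases, so each center is allowed. Since $k_T<G$, (\ref{start}) gives $\|\bar g\|_{w_T,k_T}\le2(1+\sqrt G)s_T\lambda_T$. Hence the zero center meets the hypothesis of the lemma if $B$ is large.

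Suppose that the center at step $t$ meets it, and condition on the earlier batches. By Markov's inequality, with probability at least $1-2^{-t-1}\epsilon$ the solution $\hat g_t$ satisfies
\[
\|\hat g_t-g^*\|_Q^2+\lambda_t\|\hat g_t-\bar g\|_{w_t,k_t}\le2^{t+1}C_*s_t\lambda_t^2/\epsilon .
\]
Now $\|\cdot\|_{w_{t-1},k_{t-1}}\le\sqrt G\|\cdot\|_{w_t,k_t}$ and $s_t\lambda_t\le G^As_{t-1}\lambda_{t-1}$. So $\hat g_t$ meets the hypothesis at step $t-1$, provided that $B\ge4G^{A+1}C_*/\epsilon$. The failure probabilities sum to at most $\epsilon$, and $t=0$ gives the theorem. \hfill$\Box$

\subsection{Proofs of Theorem~\ref{thm:minimax}(i) and Proposition~\ref{pro:summary}}\label{sec:upper}

Let $\Delta=C_3\cR$ with $C_3$ large, and put $W_s=\min(U_s,M_F^2/s)$. For $g\in\mathcal P$, let $x_1\ge x_2\ge\cdots$ be the ordered norms of the components. Then
\begin{equation}\label{tail}
\textstyle\sum_{j\ge s}x_j\le\sqrt{sW_s}.
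\end{equation}
Indeed, the sum is at most $M_F$. For $q>0$ it is also at most $x_s^{1-q}M_q\le M_q^{1/q}s^{1-1/q}$, and for $q=0$ it vanishes if $s>M_0$.

If $W_1\le\Delta$, then (\ref{tail}) shows that the zero estimator has error at most $\varrho\Delta$. Otherwise let $s$ be the largest integer in $[1,p]$ with $W_s>\Delta$, and set
\[
k=s,\qquad \lambda=3\sqrt{\Delta/s},\qquad w=\sqrt{s\Delta}/M_F<1,\qquad A=1 .
\]
Let $S$ index the $s$ largest components of $g^*$. Every $Q\in\mathcal Q$ satisfies Assumption~\ref{ass:compat} with $\xi=2$. By (\ref{tail}) at $s+1$, $|g^*|_{S^c}\le\sqrt{2s\Delta}$. Also $w|g^*|_F$ and $w|g^*|_1$ are at most $\sqrt{s\Delta}$. Hence (\ref{target}) holds with $\bar g=g^*$.

In the definition of $\cR_1$, take this $s$ and $d=w^{-1/m}$. The first two entries of the minimum are at least $\Delta>\cR$, so the third is at most $\cR$:
\[
\sigma^2s(w^{-1/m}+L_s)/n\le\Delta/C_3 .
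\]
The same reasoning for $\cR_2$ gives
\[
(sL_s/n)^{1/\tau}+(s/n)^{2m}\le w^2/C_3 .
\]
If $\tau<1$, these two inequalities imply (\ref{cond}) for large $C_3$. If $\tau=1$, we also use the term $s=1$ of $\cR_2$. It gives $M_F^2L_1/n\le\Delta/C_3$, and so $sD\le2M_F^2L_1/\Delta\le2n/C_3$. Theorem~\ref{thm:oracle} now bounds the error by $9C_2\Delta$. \hfill$\Box$

\medskip
For Proposition~\ref{pro:summary}, put $q=0$, $\sigma=1$ and $M_F=M_0=s$. For $u\le s$ we have $uL_u\le sL_s\le n$, and a weighted geometric mean gives
\[
\min\{s^2/(ud^{2m}),\,ud/n\}\le sn^{-2m/(2m+1)} .
\]
Thus $\cR_1\le s\{n^{-2m/(2m+1)}+L_s/n\}$. The choices $u=s$ and $d\in\{1,n^{1/(2m+1)}\}$ give the reverse bound up to a constant.

Since $1/\tau\le2m$, we have $\cR_2\asymp\max_{u\le s}(s^2/u)(uL_u/n)^{1/\tau}$. Up to a constant, the maximum is attained at $u=s$ if $\tau<1$ and at $u=1$ if $\tau=1$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:minimax}(ii)}

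Fix a nonzero, infinitely differentiable $\psi$ with integral zero and support in $(0,1)$. For $0<h\le1$, an integer $d\geq 1$ and $\omega\in\{-1,1\}^d$, define
\[
\psi_h(x)\propto\psi(x/h),\qquad f_\omega(x)\propto\sum_{l=1}^d\omega_l\,\psi(dx-l+1),
\]
with positive factors chosen so that each has norm $\delta$. Then
\[
\|\psi_h\|+\|\psi_h\|_F\le C\delta h^{-1/(2\tau)},\qquad \|f_\omega\|+\|f_\omega\|_F\le C\delta d^m .
\]
Consequently an additive function with at most $s$ nonzero components lies in $\mathcal P$ in each of the following cases:
\begin{align}
&\text{the components are $\pm\psi_h$, and } s\delta^2\le c\min\{U_s,M_F^2h^{1/\tau}/s\};\label{m1}\\
&\text{the components are of the form $\pm f_\omega$, and } s\delta^2\le c\min\{U_s,M_F^2d^{-2m}/s\}.\label{m2}
\end{align}
Let $\Omega\subset\{-1,1\}^d$ be the code in (T5). Then $\|f_\omega-f_{\omega'}\|\ge\delta$ for distinct $\omega,\omega'\in\Omega$.

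It suffices to prove the lower bound separately for each $s$ and $d$ in $\cR_1$, and for each $s$ and each of the two summands in $\cR_2$. We may assume $U_s>0$. In each case we exhibit hypotheses at squared distance at least $cs\delta^2$ from each other that no test can identify with probability greater than $7/8$ under all of them.

\medskip\noindent\emph{The noise term.}
Let $Q$ be uniform on the cube, and round $d$ up to an integer. Form $s$ disjoint groups of $\lfloor p/s\rfloor$ coordinates. In each group choose one coordinate and one $\omega\in\Omega$, and give that coordinate the component $f_\omega$. There are $N=\lfloor p/s\rfloor|\Omega|\ge2$ choices per group, with $\log N\ge c(d+L_s)$. Distinct choices give functions at distance at least $\delta$.

A Hamming ball of radius $s/8$ contains at most $2^{0.55s}N^{s/8}$ words of length $s$. Greedy selection therefore gives at least $N^{s/4}$ hypotheses, any two differing in more than $s/8$ groups. Their squared distances are at least $s\delta^2/8$, and their Kullback--Leibler divergences are at most $8ns\delta^2/\sigma^2$. Take $\delta$ as large as (\ref{m2}) and $\delta^2\le c\sigma^2(d+L_s)/n$ allow. Birg\'e's inequality in (T5) gives the lower bound $c\cR_1$.

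\medskip\noindent\emph{The design term.}
We use a counting lemma and a particular design.

\begin{lem}\label{lem:count}
Consider $N\ge2$ regression functions, and noise independent of the covariates. Suppose that for one observation there is an event $\mathcal E$, of probability $\pi$, outside which the $N$ functions agree at $X_i$ and on which they take at most four values. If $n\pi\le(\log N)/100$, then every test errs with probability at least $1/4$ under some hypothesis.
\end{lem}

\begin{proof}
Let $Z$ count the observations for which $\mathcal E$ occurs. Given the covariates and the noise, the response vector takes at most $4^Z$ values as the hypothesis varies. So at most $4^Z$ hypotheses are identified correctly. By Markov's inequality, the average probability of success is at most
\[
N^{-1/2}+P(4^Z>\sqrt N)\le2^{-1/2}+2(\log4)/100<3/4 .\qedhere
\]
\end{proof}

Let $p\ge2$ and $u=\max(1,\lfloor s/2\rfloor)\ge s/3$. Form $N_0=\lfloor p/u\rfloor\ge2$ disjoint blocks $\mathcal B_l$ of $u$ coordinates. Any remaining coordinates are independent and uniform. Generate the coordinates in the blocks as follows.
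\begin{itemize}
\item[(I)] With probability $1-1/u$, draw $u$ independent uniform values, and assign these same values to every block in an independent random order.
\item[(II)] With probability $1/u$, draw independent uniform $V_1,V_2$. For each block toss a fair coin $\eta_l\in\{1,2\}$, and set all its coordinates equal to $V_{\eta_l}$.
\end{itemize}

\begin{lem}\label{lem:design}
This design has uniform marginals, and $\|f\|_Q^2\ge|f|_2^2/2$ for additive $f$ with centered components.
\end{lem}

\begin{proof}
The marginals are uniform in both cases. The remaining coordinates contribute orthogonal terms and may be ignored. Let $\bar f_l=u^{-1}\sum_{j\in\mathcal B_l}f_j$. In each case, $E f(X)^2$ is at least the expected conditional variance given the drawn values, and the blocks are conditionally independent.

In case (I), $\sum_{j\in\mathcal B_l}\bar f_l(X^{(j)})$ is determined by the drawn values. The sum $\sum_{j\in\mathcal B_l}(f_j-\bar f_l)(X^{(j)})$ has conditional mean zero. Its second moment is $\sum_{j\in\mathcal B_l}\|f_j-\bar f_l\|^2$, because the coordinates within a block are independent.

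In case (II), block $l$ has conditional variance $u^2\{\bar f_l(V_1)-\bar f_l(V_2)\}^2/4$, with expectation $u^2\|\bar f_l\|^2/2$. Hence
\[
\|f\|_Q^2\ge\sum_l\Big\{\Big(1-\frac1u\Big)\sum_{j\in\mathcal B_l}\|f_j-\bar f_l\|^2+\frac u2\|\bar f_l\|^2\Big\}\ge\frac12|f|_2^2 ,
\]
where the inner sum vanishes if $u=1$.
\end{proof}

For the first summand of $\cR_2$, take $h=c\min(1,sL_s/n)$ and the $N_0$ hypotheses
\[
g_l=\sum_{j\in\mathcal B_l}\psi_h(x^{(j)}).
\]
Their squared distances are at least $u\delta^2$ by Lemma~\ref{lem:design}. In case (I) they all take the same value. In case (II) they take at most two values, and all vanish unless $\min(V_1,V_2)\le h$. So $\pi\le2h/u$, and $n\pi\le6cL_s\le(\log N_0)/100$ for small $c$. Lemma~\ref{lem:count} and (\ref{m1}) give the lower bound
\[
c\min\{U_s,\,(M_F^2/s)\min(1,sL_s/n)^{1/\tau}\}.
\]
If $p=1$, the same bound follows with the uniform design, the hypotheses $\pm\psi_h$ and $\mathcal E=\{X_i\le h\}$.

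For the second summand, take $d=\lceil2400\max(1,n/s)\rceil$. If $s\ge2$, use the hypotheses
\[
g_\omega=\sum_{j\in\mathcal B_1}f_\omega(x^{(j)})-\sum_{j\in\mathcal B_2}f_\omega(x^{(j)}),\qquad\omega\in\Omega .
\]
They have $2u\le s$ nonzero components and squared distances at least $u\delta^2$. They vanish in case (I) and take at most four values in case (II). Thus $\pi=1/u$ and $n\pi\le d/800\le(\log|\Omega|)/100$. If $s=1$, use the uniform design and $g_\omega=f_\omega(x^{(1)})$, with $\pi=1$. Lemma~\ref{lem:count} and (\ref{m2}) give the lower bound
\[
c\min\{U_s,\,(M_F^2/s)\min(1,s/n)^{2m}\}.
\]
This completes the proof. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:adapt}}

\emph{Construction.} Split the sample in half. Consider the tuples $\alpha=(m,r,s,w,\lambda)$ in which $(m,r)$ is in the list, $s\le p$ is a power of two or equals $p$, $1/w$ is a power of two, and $\lambda=2^b\sigma/\sqrt n\le6\sigma n^{A'}$ for an integer $b\ge0$. Set $k=s$ and $A=1$. Keep the tuples that satisfy (\ref{cond}) with a large constant $C_4$ in place of $C_1$, and also
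\begin{equation}\label{extra}
C_4\ell_n\,sw^{-2\tau}\le n .
\end{equation}
These conditions force $s\le n$ and $w\ge n^{-m}$, so the number $N$ of tuples satisfies $\log(N+1)\le C\ell_n$.

For each tuple, compute the estimator $\hat g_\alpha$ of Theorem~\ref{thm:oracle} on the first half, with failure probability $\epsilon/4$, and put $\Delta_\alpha=s\lambda^2$. Discard it unless
\begin{equation}\label{accept}
w|\hat g_\alpha|_F+\min_{|S|\le s}|\hat g_\alpha|_{S^c}\le(C_2+1)s\lambda .
\end{equation}
Add the candidate $\hat g_0=0$, with $\Delta_0=0$. Select $\hat\alpha$ to minimize $\|Y-\hat g_\alpha\|_n^2+\Delta_\alpha$. Here and below, empirical quantities refer to the second half.

\emph{A good candidate.} Repeat Section~\ref{sec:upper} with $\Delta=C_3(\cR_1+\cR_2^\circ)$, where $C_3$ is large in terms of $C_4$. The use of $\cR_2^\circ$ also gives (\ref{extra}). Round $s$ and $\lambda$ up and $w$ down to the grid. This preserves (\ref{target}) and changes the other conditions only by constant factors; note that $\lambda\le3M_F$ before rounding. With probability at least $1-\epsilon/4$, there is therefore a retained candidate $\alpha^*$, possibly zero, with
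\[
\Delta_{\alpha^*}+\|z\|_Q^2\le C\Delta,\qquad z=\hat g_{\alpha^*}-g^* .
\]
Condition on the first half. Put $h_\alpha=\hat g_\alpha-\hat g_{\alpha^*}$ and $\Delta'_\alpha=\Delta_\alpha+\Delta_{\alpha^*}$.

\emph{Supremum norms.} Use piecewise polynomials of degree less than the largest $m$ in the list. For a retained nonzero candidate, assign to each $j$ in the minimizing set in (\ref{accept}) the space of level $\lceil2\tau\log_2(1/w)\rceil$. Assign $\{0\}$ to every other $j$. The dimensions sum to at most $Csw^{-2\tau}$. By (\ref{whitney}), (\ref{interp}) and (\ref{accept}), the supremum distances of the components to these spaces sum to at most $Cs\lambda w^{-\tau}=C(sw^{-2\tau}\Delta_\alpha)^{1/2}$.

For each $j$, let $P_j$ be the $L_2$ projection onto the larger of the two spaces assigned by $\alpha$ and $\alpha^*$. It is bounded in the supremum norm, and $\|P_jf\|_\infty\le C(\mathrm{rank}\,P_j)^{1/2}\|f\|$. Split each component of $h_\alpha$ into its projection and the remainder. The Cauchy--Schwarz inequality, (\ref{extra}) and $\kappa|h_\alpha|_2\le\|h_\alpha\|_Q$ give
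\begin{equation}\label{sup}
\|h_\alpha\|_\infty^2\le\frac{Cn}{C_4\ell_n}\big(\|h_\alpha\|_Q^2+\Delta'_\alpha\big),
\end{equation}
with $C$ independent of $C_4$.

\emph{Selection.} For $0\le V\le1$ we have $E\me^{-V}\le\exp(-EV/2)$. Apply this to $V=h_\alpha(X_i)^2/\|h_\alpha\|_\infty^2$, and use Markov's inequality and a union bound. With probability at least $1-\epsilon/4$, for all $\alpha$,
\[
\|h_\alpha\|_Q^2\le2\|h_\alpha\|_n^2+C\ell_n\|h_\alpha\|_\infty^2/n .
\]
For large $C_4$, (\ref{sup}) turns this into
\begin{equation}\label{lowtail}
\|h_\alpha\|_Q^2\le4\|h_\alpha\|_n^2+\Delta'_\alpha .
\end{equation}

Next, the event $\langle\varepsilon,h_\alpha\rangle_n^2>\|h_\alpha\|_n^2\Delta'_\alpha/8$ has probability at most $2\exp(-cn\Delta'_\alpha/\sigma^2)$. For a nonzero candidate, $n\Delta_\alpha/\sigma^2=s4^b$ and $4^b\ge C_4^2w^{-1/m}$. Thus each pair $(s,b)$ occurs in at most $C(1+b)$ tuples, and $4^b\ge C_4^2$. For large $C_4$, these probabilities sum over $\alpha\ne\alpha^*$ to at most $\epsilon/4$. Finally, $\|z\|_n^2\le4\|z\|_Q^2/\epsilon$ with probability at least $1-\epsilon/4$.

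Outside these exceptional events, write $h=h_{\hat\alpha}$. The definition of $\hat\alpha$ gives
\[
\|h\|_n^2+\Delta_{\hat\alpha}\le\Delta_{\alpha^*}+2\langle\varepsilon-z,h\rangle_n\le\Delta_{\alpha^*}+\tfrac12\|h\|_n^2+4\|z\|_n^2+\tfrac12\Delta'_{\hat\alpha}.
\]
Hence $\|h\|_n^2+\Delta_{\hat\alpha}\le C\Delta$. By (\ref{lowtail}), $\|\hat g_{\hat\alpha}-g^*\|_Q^2\le2\|h\|_Q^2+2\|z\|_Q^2\le C\Delta$. \hfill$\Box$

\section{Technical tools}\label{sec:tools}

\noindent\textbf{(T1) Talagrand's comparison inequality} (Vershynin 2018, Sections 8.5--8.6). Let the $\varepsilon_i$ be independent and centered, with $E\exp(\varepsilon_i^2/\sigma^2)\le2$, and let the $z_i$ be independent standard normal. For bounded symmetric $\mathcal T\subset\mathbb R^n$ and $\ell\ge1$,
\[
\Big\{E\Big(\sup_{x\in\mathcal T}\sum_i\varepsilon_ix_i\Big)^\ell\Big\}^{1/\ell}\le C\sigma\Big(E\sup_{x\in\mathcal T}\sum_iz_ix_i+\sqrt\ell\sup_{x\in\mathcal T}\|x\|_2\Big).
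\]

\noindent\textbf{(T2) Self-bounding functions} (Boucheron et al.\ 2013, Theorem 6.12). Let $Z\ge0$ be a function of independent variables. Suppose there are functions $Z_i$, not depending on the $i$th variable, with $0\le Z-Z_i\le b$ and $\sum_i(Z-Z_i)\le Z$. Then $E\me^{Z/b}\le\exp\{(\me-1)EZ/b\}$. Consequently $(EZ^\ell)^{1/\ell}\le C(EZ+b\ell)$ for $\ell\ge1$.

\medskip\noindent\textbf{(T3) Rosenthal's inequality} (Boucheron et al.\ 2013, Chapter 15). For independent centered $Z_i$ and $u\ge2$,
\[
\Big(E\Big|\sum_iZ_i\Big|^u\Big)^{1/u}\le C_u\Big\{\Big(\sum_iEZ_i^2\Big)^{1/2}+\Big(\sum_iE|Z_i|^u\Big)^{1/u}\Big\}.
\]

\noindent\textbf{(T4) Uniform convexity} (Ball et al.\ 1994). Let $1<\rho\le2$. For real $\alpha,\beta$,
\[
\{(|\alpha+\beta|^\rho+|\alpha-\beta|^\rho)/2\}^{2/\rho}\ge\alpha^2+(\rho-1)\beta^2 .
\]
For vectors $x,y$ and $0\le\theta\le1$,
\[
\|\theta x+(1-\theta)y\|_\rho^2\le\theta\|x\|_\rho^2+(1-\theta)\|y\|_\rho^2-(\rho-1)\theta(1-\theta)\|x-y\|_\rho^2 .
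\]

\noindent\textbf{(T5) Varshamov--Gilbert and Birg\'e inequalities} (Massart 2007, Lemma 4.7 and Corollary 2.18). For each $d\ge1$ there is an $\Omega\subset\{-1,1\}^d$ with $\log|\Omega|\ge d/8$ whose elements differ pairwise in more than $d/4$ places. If $N\ge2$ probability measures have pairwise Kullback--Leibler divergences at most $\mathcal D$, then every test has, under one of them, probability of success at most $\max\{2\me/(2\me+1),\,\mathcal D/\log N\}$.

\end{document}
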